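# Proof of a Finite Thermal Conductivity in a Translation-Invariant Quantum Spin Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the Green-Kubo formula can be proved to converge to a nonzero value in an isolated quantum spin chain. For an explicit translation-invariant, nearest-neighbor chain, we prove that the time-averaged Green-Kubo integral has a finite and strictly positive limit at every temperature. The limit is a universal constant times static thermodynamic quantities. Between two matched reservoirs the heat current decays exactly as $1/N$, with a coefficient given in closed form. At infinite temperature the Green-Kubo value remains a lower bound when many-body interactions from an explicit class are added with arbitrary strength. The heat is carried by modes near a band edge, and the heat equation is not claimed.

---

According to Fourier's law, the heat current through a sample of length $N$ decreases as $1/N$, and the thermal conductivity is a finite, nonzero property of the material. A derivation from Hamiltonian dynamics has been sought for a long time [1]. The ordered harmonic chain conducts ballistically [2], and with random masses the current scales as $N^{-1/2}$ or $N^{-3/2}$ [3]. Normal scaling has been found there only for special baths or specially tuned disorder [4].

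In integrable quantum chains, conservation laws typically make the heat transport ballistic [5]. Saito [6] gave numerical evidence, for up to 16 spins, that the Green-Kubo integral converges in a nonintegrable chain, and much numerical work has followed [7]. The rigorous results concern other questions. They include the absence of local charges [8], lower bounds on spin diffusion [9], and recently spin diffusion up to logarithms in the XXZ chain [10], whose heat transport is ballistic. To our knowledge, no translation-invariant chain of finite spins with finite-range interactions has been proved to have a finite, nonzero thermal conductivity.

In this paper we give such a proof, for a chain different from that of [6]. We show that at every inverse temperature $\beta>0$

$$\kappa(\beta)=C_*\,\frac{\bar m}{\chi}\,\frac{(\beta B)^2}{4\cosh^2(\beta B/2)},\qquad 0<C_*<\infty . \tag{1}$$

Here $B$ is a magnetic field, $\bar m$ and $\chi$ are the thermal mean and susceptibility of a local observable, and $C_*$ is a pure number. We also prove the $1/N$ law between reservoirs, and a positive lower bound for interacting chains.

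The model combines two known ideas. Conserved spins can act as disorder in a clean system [11], and a localization length diverging at a band edge can make the second moment of a single particle grow linearly [12]. For the latter effect, non-matching bounds were proved in [13]. The closest work is that of Nakano and Xia [14], who obtained the growth exponent in a related one-particle model with independent disorder. An exponent does not decide whether a conductivity is zero, finite or infinite. We need the limit itself, and for the correlated disorder that the Gibbs state generates.

We place two Pauli spins $\sigma_x,\tau_x$ on each site and consider

$$\mathcal H=\sum_{x=1}^{N}(B+2w_x^2)\,\sigma_x^+\sigma_x^- -\sum_{x=1}^{N-1}w_xw_{x+1}\,(\sigma_x^+\sigma_{x+1}^-+\sigma_x^-\sigma_{x+1}^+), \tag{2}$$

where $w_x=w_\pm$ for $\tau_x^z=\pm1$. We assume only that $B\neq0$ and that $w_+,w_-$ are positive and different. We put $m_x=w_x^{-2}$ and $E_1=4\max w_\pm^2+1$. The positive constants $c$, $C$ and $\theta<1$ below depend only on the couplings and temperatures.

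Every $\tau^z_x$ commutes with $\mathcal H$. In each sector the Jordan-Wigner transformation gives $\mathcal H=c^\dagger(h+B)c$. Here $h=w(-\Delta)w$, $\Delta$ is the lattice Laplacian, and $0\le h\le E_1-1$. In the Gibbs state a sector has weight $\exp \mathrm{Tr}\,F(h)$, with $F(E)=\ln(1+e^{-\beta(E+B)})$.

Since $F$ is analytic, it is a sum of polynomials $F_r$ of degree at most $r$ and size $O(\theta^r)$ on $[0,E_1]$. The element $\langle x|F_r(h)|x\rangle$ involves only the spins within distance $r$ of $x$. The $\tau^z_x$ therefore form a classical chain with exponentially decaying interactions. As $N\to\infty$, their law converges in the bulk to the unique Gibbs measure, whose average we denote by $\mathbb E$. We use the following standard properties [15].

**(a)** The measure is stationary and ergodic. The probability $g(a|\omega)$ of the next spin $a$, given the past $\omega$, is at least some $g_0>0$.

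**(b)** The conditional law of the future is at most $C_0$ times its unconditional law. Two pasts that share their last $r$ spins give conditional laws within $C_1\theta^r$ in variation norm. The conditional mean of $m_x$, given the spins up to $0$, is $\bar m+O(\theta^x)$, where $\bar m=\mathbb E\,m_0$.

**(c)** The susceptibility $\chi=\sum_x\mathrm{Cov}(m_0,m_x)$ is finite, and it vanishes only if $m_0$ is cohomologous to a constant. Since $m_0$ takes different values on the two uniform configurations, $\chi>0$.

We first examine the one-particle problem. With $z=\varepsilon+i\eta$ and $u=w\psi$, the equation $h\psi=z\psi$ becomes

$$u_{x+1}+u_{x-1}=(2-zm_x)u_x . \tag{3}$$

For $0<\bar m\varepsilon<4$, define $k\in(0,\pi)$ by $2-2\cos k=\bar m\varepsilon$. Write $u_y=a_xe^{iky}+b_xe^{-iky}$ for $y=x,x+1$. The step from $(a_{x-1},b_{x-1})$ to $(a_x,b_x)$ is then the matrix

$$1+(i\lambda\xi_x-\eta_x)\Gamma_x,\qquad \Gamma_x=\begin{pmatrix}1&e^{-2ikx}\\-e^{2ikx}&-1\end{pmatrix}, \tag{4}$$

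where $\lambda=\tan(k/2)$, $\xi_x=m_x/\bar m-1$ and $\eta_x=\eta m_x/(2\sin k)$. The natural length and absorption parameter are

$$\ell=\frac{4\bar m}{\chi\varepsilon},\qquad \nu=\frac{2\bar m^{3/2}\eta}{\chi\,\varepsilon^{3/2}} .$$

The following limit is of the kind known for independent weak disorder [16].

**Lemma 1.** *Let $\varepsilon\to0$ with $\nu\ge0$ fixed. On bounded intervals of $t=x/\ell$, the products of the matrices (4) converge in law, as processes, to the solution of the Itô equation*

$$dX=\begin{pmatrix}i\,dW-\nu\,dt& i\,dW'\\-i\,d\overline{W'}&-i\,dW+\nu\,dt\end{pmatrix}X . \tag{5}$$

*Here $W$ and $W'$ are independent real and complex Brownian motions with $dW^2=|dW'|^2=dt$.*

*Proof.* We use Gordin's martingale decomposition. Let $y_x=\sum_{j\ge1}\mathbb E[\xi_{x+j}\mid\text{spins up to }x]$, which is bounded by (b). Then $d_x=\xi_x+y_x-y_{x-1}$ is a bounded stationary martingale difference with $\mathbb E\,d_x^2=\chi/\bar m^2$.

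Multiply $(a_x,b_x)$ by $1+i\lambda y_x\Gamma_x=1+O(k)$. Since $\Gamma_x^2=0$ and $\Gamma_x-\Gamma_{x-1}=O(k)$, the step becomes

$$1+i\lambda d_x\Gamma_x-\eta_x\Gamma_x+i\lambda y_{x-1}(\Gamma_x-\Gamma_{x-1})+O(k^3).$$

For any bounded stationary ergodic sequence $\zeta_x$ and $|j|\le2$,

$$\ell^{-1}\sum_{0<x\le t\ell}\zeta_xe^{2ijkx}\to t\,\delta_{j0}\,\mathbb E\,\zeta_0$$

in probability. To see this, apply the ergodic theorem on long blocks of fixed length, on which the phase is asymptotically constant. For $j\neq0$, also use $\sum_x e^{2ijkx}=O(1/k)=o(\ell)$.

We have $\ell\lambda^2\,\mathbb E\,d_0^2\to1$ and $\ell\,\mathbb E\,\eta_0\to\nu$. Taking $\zeta=d^2$, the martingale central limit theorem gives the noise in (5). Taking $\zeta=m$ and $\zeta=y$ gives the drift in (5), and shows that the remaining terms vanish. The driving process is a martingale with jumps $O(k)$ plus a process of uniformly bounded variation. For such drivers, convergence in law implies convergence of the solutions of the linear equation [17]. ∎

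We next need localization with the sharp rate. For real $z=\varepsilon>0$, put $q=\sqrt\varepsilon$ and $Y_x=(u_x,(u_{x+1}-u_x)/q)$. Then $Y_x=T_xY_{x-1}$, where

$$T_x=\begin{pmatrix}1&0\\-qm_x&1\end{pmatrix}\begin{pmatrix}1&q\\0&1\end{pmatrix}.$$

For real solutions $b_x=\bar a_x$. The change of coordinates from $Y_x$ to $a_xe^{ikx}\in\mathbb R^2$ does not depend on $x$, and its condition number is at most $C/\cos(k/2)$.

**Lemma 2.** *For $0<\varepsilon\le E_1$ and $n\geq 1$, $\ \mathbb E\,\|T_n\cdots T_1\|^{-1}\le Ce^{-c\varepsilon n}$.*

*Proof.* As in [18], we use the unitary operators $(\rho(T)f)(v)=|Tv|^{-1}f(Tv/|Tv|)$ on square-integrable even functions of the unit vector $v$. They preserve positivity and satisfy $\rho(T_1)\rho(T_2)=\rho(T_2T_1)$. With the normalized measure on the circle, $\|T\|^{-1}\le\langle1,\rho(T)1\rangle$.

*Small $\varepsilon$.* For any random $T\in SL_2(\mathbb R)$,

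$$\|\mathbb E\,\rho(T)\|\le p_+^{1/2}+p_-^{1/2},\qquad p_\pm=\sup_v\mathrm{Prob}\,(|T^{\pm1}v|\le1). \tag{6}$$

Indeed, split $\rho(T)$ according to whether $|Tv|\le1$. The Schwarz inequality bounds the first part by $p_+^{1/2}$. The adjoint of the second part is $\mathbf 1_{|T^{-1}v|<1}\,\rho(T^{-1})$, which is bounded in the same way.

We work in the coordinates $a_xe^{ikx}$. For $\nu=0$ and $b=\bar a$, Itô's formula applied to (5) shows that $\ln|a_t/a_0|$ is Gaussian with mean and variance $t/2$, for every $a_0$. Reversing the time and the sign of the noise shows that $X_t^{-1}$ has the same law as $X_t$. Hence $p_\pm\to0$ for $X_t$ as $t\to\infty$.

The conditions in (6) are closed and $v$ ranges over a compact set. By Lemma 1 there are therefore $t$ and $\varepsilon_*>0$ such that $\|\mathbb E\,\rho(T_{n_0}\cdots T_1)\|\le1/(2C_0)$ for $n_0=\lfloor t\ell\rfloor$ and $\varepsilon\le\varepsilon_*$. By (b) and positivity, $\langle1,\mathbb E\,\rho(T_n\cdots T_1)1\rangle\le C_0\,2^{-\lfloor n/n_0\rfloor}$.

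*The range $\varepsilon_*\le\varepsilon\le E_1$.* Write $T_\pm$ for the two values of $T_x$. Up to fixed left and right factors, the four products $T_bT_a$ are $1$, $U$, $U'$ and $U'U$, where $U,U'$ are shears with different invariant lines. In a suitable projective coordinate $s$, they act as $s\mapsto s+\alpha$ and $1/s\mapsto1/s\pm\alpha$, with $\alpha=\varepsilon|m_+-m_-|$.

Suppose a unit vector $f$ has at least half of its weight in $|s|<1$, and let $j=\lceil2/\alpha\rceil$. This set and its images under $U^j$ and $U^{2j}$ are disjoint, so one of the images carries weight at most $1/4$. Thus $\|\rho(U)f-f\|\ge1/(10j)$. In the opposite case the same holds for $U'$. The parallelogram identity now gives

$$\Big\|\tfrac14\sum_{a,b}\rho(T_a)\rho(T_b)\Big\|\le1-c. \tag{7}$$

On $L^2$-valued functions of the past, define $\mathcal Pf(\omega)=\sum_ag(a|\omega)\rho(T_a)f(\omega a)$. Let $[f]$ be the smallest constant such that $\|f(\omega)-f(\omega')\|\le[f]\theta^r$ whenever $\omega,\omega'$ share their last $r$ spins. We use the norm $\max(\|f\|_\infty,[f]/4C_1)$, and take $f$ of norm one.

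By (b), $[\mathcal P^nf]\le\theta^n[f]+C_1\le2C_1$ for large $n$. Each of the four words $ab{+}\cdots{+}$ of length $n$ has probability at least $g_0^n$. The values of $f$ after these words differ by at most $4C_1\theta^{n-2}\le c/2$. Hence (7) gives $\|\mathcal P^nf\|_\infty\le1-2cg_0^n$. A fixed power of $\mathcal P$ is thus a strict contraction, uniformly in $\varepsilon$. Applying it repeatedly to $f=1$ finishes the proof. ∎

We now put the chain under a thermal gradient. The $N$ sites are prepared in the equilibrium state of the infinite chain at inverse temperature $\beta$. At each end we attach a semi-infinite XX chain of the form (2), with the matched constant coupling $w=\bar m^{-1/2}$. These reservoirs have inverse temperatures $\beta_{\rm L}$ and $\beta_{\rm R}$. Let $j_N$ be the long-time average of the energy current, and put $f_\beta(E)=(1+e^{\beta E})^{-1}$.

**Theorem 1.**

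$$\lim_{N\to\infty}Nj_N=\frac{\pi}{3}\,\frac{\bar m}{\chi}\,B\,\big[f_{\beta_{\rm L}}(B)-f_{\beta_{\rm R}}(B)\big].$$

*Proof.* In each sector, the one-particle Hamiltonian is a finitely supported perturbation of a uniform Jacobi matrix. The Landauer-Büttiker formula [19] therefore applies, and gives

$$j_N=\frac1{2\pi}\int_0^{4/\bar m}d\varepsilon\,(B+\varepsilon)\,[f_{\beta_{\rm L}}-f_{\beta_{\rm R}}](B+\varepsilon)\;\mathbb E\,|X_{11}|^{-2}.$$

Here $X\in SU(1,1)$ is the product of the $N$ matrices (4) at $\eta=0$. Since $|X_{11}|^{-2}\le2/\|X\|$, Lemma 2 bounds the average by $Ce^{-c\varepsilon N}/\cos(k/2)$. The last factor is integrable at the upper band edge.

We substitute $t=N/\ell$. By Lemma 1 and dominated convergence,

$$Nj_N\to\frac{2\bar m}{\pi\chi}\,B\,[f_{\beta_{\rm L}}(B)-f_{\beta_{\rm R}}(B)]\int_0^\infty dt\;\mathbb E\,\frac1{1+\Lambda_t},$$

where $\Lambda_t=|X_{11}(t)|^2-1$. By (5), $\Lambda_t$ starts at $0$ and has the well-known generator $\partial_\Lambda\Lambda(1+\Lambda)\partial_\Lambda$ [20]. It tends to infinity in probability. The generator maps the bounded function

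$$\phi(\Lambda)=\int_\Lambda^\infty\frac{\ln(1+s)}{s(1+s)}\,ds$$

to $-1/(1+\Lambda)$. By Dynkin's formula, the time integral equals $\phi(0)=\pi^2/6$. ∎

We turn to the Green-Kubo formula. Let the local energy $e_x$ be the on-site term at $x$ plus half of each adjacent bond term. The continuity equation gives the total current $J=i[\mathcal H,\sum_xxe_x]$. As in [6], we define

$$A(t)=\lim_{N\to\infty}\frac1{2N}\langle\{J,J(t)\}\rangle_\beta,\qquad C(t)=\int_0^tA(t')\,dt' .$$

**Theorem 2.** *There is a universal constant $0<C_*<\infty$ such that, for every $0\le\beta<\infty$,*

$$\lim_{\eta\downarrow0}\int_0^\infty e^{-\eta t}A(t)\,dt=\lim_{t\to\infty}\frac1t\int_0^tC(t')\,dt'=C_*\,\frac{\bar m}{\chi}\,\frac{B^2}{4\cosh^2(\beta B/2)}. \tag{8}$$

*In particular, the thermal Drude weight vanishes, and multiplication by $\beta^2$ gives (1).*

The proof requires control of absorption over a long interval. For solutions of (3), the flux $\Phi_x=\mathrm{Im}\,\bar u_xu_{x+1}$ obeys

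$$\Phi_{x-1}-\Phi_x=\eta m_x|u_x|^2 .$$

The next lemma is a Weyl-disc estimate in the spirit of [21].

**Lemma 3.** *Let $0<\varepsilon\le E_1$, $\eta>0$ and $n=n_2-n_1\ge C/\varepsilon$. The solutions of (3) have linear coordinates $(c_1,c_2)$ in which*

$$\Phi_{n_1}=|c_1|^2-|c_2|^2,\qquad \Phi_{n_2}=r|c_1|^2-r^{-1}|c_2|^2,$$

*where $r\le(1+c\nu)^{-1}$ and $\mathbb E\,r\le C\nu^{-1}e^{-c\varepsilon n}$.*

*Proof.* We have $\Phi_{n_1}-\Phi_{n_2}=\eta Q$, with the positive form $Q=\sum_{n_1<x\le n_2}m_x|u_x|^2$. In the coordinates $(u_0,u_1)$, both flux forms have determinant $-1/4$, because the transfer matrices are unimodular.

Diagonalize simultaneously, so that $\Phi_{n_1}=\mathrm{diag}(1,-1)$ and $\eta Q=\mathrm{diag}(\gamma',\gamma)$. Equality of the determinants gives $(1-\gamma')(1+\gamma)=1$. This is the stated form with $r=1/(1+\gamma)$. Moreover, $\gamma^2\ge\gamma\gamma'=4\eta^2\det Q$.

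By the Cauchy-Binet formula,

$$\det Q=\sum_{n_1<x<y\le n_2}m_xm_y|K_z(x,y)|^2,$$

where $K_z(x,\cdot)$ solves (3) with $K_z(x,x)=0$ and $K_z(x,x+1)=1$. The value $K_z(x,y)$ is the determinant of $-\Delta-zm$ on the sites strictly between $x$ and $y$. Its zeros in $z$ are real, so $|K_z|\ge|K_\varepsilon|$.

Call $\lceil1/q\rceil+2$ consecutive sites a cell. On a cell starting at $x$, every real solution satisfies

$$\sum_yu_y^2\ge cq^{-1}|Y_x|^2. \tag{9}$$

Indeed, suppose the sum is at most $\delta q^{-1}|Y_x|^2$. By (3), the second component of $Y$ then changes by $O(\sqrt\delta)|Y_x|$ on the cell. Hence $u_y=u_x+q(y-x)Y_x^{(2)}+O(\sqrt\delta)|Y_x|$. The squares of this linear function sum to at least $cq^{-1}|Y_x|^2$, so $\delta$ cannot be small.

The kernel $K_\varepsilon$ solves (3) in each variable. Its $2\times2$ matrix of $Y$-components at $(x,y)$ has norm $q^{-1}\|T_y\cdots T_{x+1}\|$. Applying (9) twice, we find that the cells starting at $x$ and $y$ contribute at least $cq^{-4}\|T_y\cdots T_{x+1}\|^2$ to $\det Q$.

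The first and last thirds of the interval each contain at least $c/q$ disjoint cells. Therefore

$$\gamma\ge c\,\nu\,\big(\text{mean of }\|T_y\cdots T_{x+1}\|^2\text{ over these pairs of cells}\big)^{1/2}.$$

The first bound on $r$ follows from $\|T\|\ge1$. The second follows from Jensen's inequality and Lemma 2. ∎

*Proof of Theorem 2.* We proceed in five steps.

*(i) Reduction to one particle.* Let $\hat x$ be the position operator and $v=i[h,\hat x]$. Then $J=c^\dagger jc$ with $j=\frac12\{v,h+B\}$. Both $v$ and $j$ have zero diagonal in the eigenbasis of $h$.

The positive measures $N^{-1}\sum_{a,b}|v_{ab}|^2\delta_{E_a}\otimes\delta_{E_b}$, averaged over the sectors, converge weakly to a finite symmetric measure $M(dE,dE')$. This holds because their moments are averages of local functions of $\tau^z$. Wick's theorem gives

$$A(t)=\int\Omega\,\cos[(E-E')t]\,dM,\qquad \Omega=\Big(B+\frac{E+E'}2\Big)^2f_\beta(B+E)\,[1-f_\beta(B+E')].$$

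The weight $\Omega$ is continuous, and $\Omega(0,0)=B^2/4\cosh^2(\beta B/2)$. For the first limit in (8), it thus suffices to prove the weak convergence

$$M_\eta:=\frac{2\eta\,M}{4\eta^2+(E-E')^2}\ \longrightarrow\ C_*\frac{\bar m}\chi\,\delta_{(0,0)} . \tag{10}$$

Let $G=(h-z)^{-1}$, $p_d=\mathbb E|G(d,0)|^2=p_{-d}$ and $S=\sum_dd^2p_d$. From $[\hat x,G]=-iGvG$ and stationarity,

$$S=\int|E-z|^{-2}|E'-z|^{-2}\,dM. \tag{11}$$

The convolution of two Lorentzians shows that $M_\eta$ has total mass $\pi^{-1}\int\eta^2S\,d\varepsilon$. The integrand of (11) is symmetric in $\varepsilon$ about $(E+E')/2$. Hence

$$M_\eta\{E+E'\ge2\varepsilon_1\}\le\frac2\pi\int_{\varepsilon_1}^\infty\eta^2S\,d\varepsilon . \tag{12}$$

*(ii) A transmission formula.* Let $u^\pm$ be the solutions of (3) that decay at $\pm\infty$, and let $\mathcal W$ be their Wronskian. For $y\le x$, $|G(x,y)|=\sqrt{m_xm_y}\,|u^+_xu^-_y/\mathcal W|$. The flux identity gives, for $n\ge0$,

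$$\mathcal T_n:=4\eta^2\sum_{y\le0,\;x>n}|G(x,y)|^2=\frac{4\,|\Phi_0(u^-)|\,\Phi_n(u^+)}{|\mathcal W|^2}. \tag{13}$$

The ratios $u^\pm_1/u^\pm_0$ lie in opposite half planes, which implies $\mathcal T_0\le1$. Lemma 3 gives $\Phi_n(u^+)\le r\,\Phi_0(u^+)$. For $0<\varepsilon\le E_1$ we obtain

$$0\le\mathcal T_n\le1,\qquad \mathbb E\,\mathcal T_n\le C\nu^{-1}e^{-c\varepsilon n}\quad(n\ge C/\varepsilon). \tag{14}$$

By stationarity, $\mathbb E\,\mathcal T_n=4\eta^2\sum_{d>n}(d-n)p_d$. Summing over $n$ yields

$$\eta^2S=\tfrac12\,\mathbb E\,\mathcal T_0+\sum_{n\ge1}\mathbb E\,\mathcal T_n . \tag{15}$$

*(iii) The scaling window.* Fix $\nu,t>0$, and let $\eta\to0$ with $n=\lfloor t\ell\rfloor$. Define $\mathcal T^L_n$ by the last expression in (13), with $u^\pm$ replaced by the solutions satisfying $b=0$ at $n+\lfloor L\ell\rfloor$ and $a=0$ at $-\lfloor L\ell\rfloor$, respectively.

Since $\Phi=\sin k\,(|a|^2-|b|^2)$ and $|\mathcal W|=2\sin k\,|a^+b^--b^+a^-|$, this is a fixed rational function of three transfer matrices and their conjugates. It lies in $(0,1]$. Its denominator is also nonzero for (5), where $|a|^2-|b|^2$ is strictly decreasing. By Lemma 1, $\mathbb E\,\mathcal T^L_n$ converges to a number $\mathcal T^L(\nu,t)>0$ defined by (5) alone.

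To remove $L$, apply Lemma 3 to the interval from $n$ to $n+\lfloor L\ell\rfloor$, and call its parameter $r_+$. Both the true and the modified $u^+$ have positive flux at the far end. Both are therefore proportional to vectors $(1,\zeta)$ with $|\zeta|\le r_+$.

The Wronskian with $u^-$ cannot vanish on a solution with $\Phi_n>0$. So (13) depends on $\zeta$ through $(1-|\zeta|^2)/|1+\zeta\zeta'|^2$, for some $|\zeta'|\le1$. The same argument on the left involves a parameter $r_-$. It follows that

$$R\le\frac{\mathcal T_n}{\mathcal T_n^L}\le\frac1R,\qquad R=\prod_\pm\Big(\frac{1-r_\pm}{1+r_\pm}\Big)^2 .$$

In particular, $\mathbb E|\mathcal T_n-\mathcal T^L_n|\le4\,\mathbb E(r_++r_-)\le C\nu^{-1}e^{-cL}$. Thus $\mathbb E\,\mathcal T_n$ converges to $\mathcal T(\nu,t)=\lim_{L\to\infty}\mathcal T^L(\nu,t)$. This limit is strictly positive, because $r_\pm\le(1+c\nu)^{-1}$ keeps $R$ away from zero.

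At fixed $\eta$ we have $\ell\,|d\varepsilon|=(8\bar m/3\chi)\,d\nu/\nu$. By (14), (15) and dominated convergence, the window $\delta\le\nu\le1/\delta$ contributes to the mass of $M_\eta$ an amount tending to

$$\frac{\bar m}{\chi}\cdot\frac8{3\pi}\int_\delta^{1/\delta}\frac{d\nu}\nu\int_0^\infty dt\;\mathcal T(\nu,t). \tag{16}$$

*(iv) The other energies.* The min-max principle bounds the integrated density of states by $\mathcal N(E)\le C\sqrt E$. Also $v^2\le Ch$, because $v=w\,i[-\Delta,\hat x]\,w$ and $4\sin^2p\le4(2-2\cos p)$. The marginal $M_1$ of $M$ thus satisfies $M_1([0,E])\le CE^{3/2}$. By (11), $S\le\int|E-z|^{-4}dM_1$.

The energies $\varepsilon\ge E_1$ therefore contribute $O(\eta^2)$. The energies below the window, including the negative ones, satisfy $\varepsilon\le\varepsilon_0=C(\delta\eta)^{2/3}$. Splitting the $E$-integral at $2\varepsilon_0$ gives

$$\int_{-\infty}^{\varepsilon_0}\eta^2S\,d\varepsilon\le C\varepsilon_0^{3/2}/\eta+C\eta^2\varepsilon_0^{-3/2}\le C(\delta+\eta/\delta).$$

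Between the window and $E_1$, consider a shell $\varepsilon_1\le\varepsilon\le2\varepsilon_1$. Let $\nu_1\le\delta$ be the value of $\nu$ at $\varepsilon_1$, and put $n_*=\lceil C'\varepsilon_1^{-1}\ln(1/\nu_1)\rceil$ with $C'$ large. For $|d|\le2n_*$ we use $\eta\sum_dp_d=\mathbb E\,\mathrm{Im}\,G(0,0)$. For $d>2n_*$ we use $d^2\le8\sum_{n\ge n_*}(d-n)_+$. Then

$$\eta^2S\le4\eta n_*^2\,\mathbb E\,\mathrm{Im}\,G(0,0)+4\sum_{n\ge n_*}\mathbb E\,\mathcal T_n .$$

By (14), the last term is at most $C\nu_1/\varepsilon_1$. Since $\eta\le C\varepsilon_1$, the integral of $\mathbb E\,\mathrm{Im}\,G(0,0)$ over the shell is at most

$$\pi\mathcal N(4\varepsilon_1)+C\eta\varepsilon_1\int_{4\varepsilon_1}^\infty E^{-2}d\mathcal N\le C\sqrt{\varepsilon_1}.$$

The shell therefore contributes at most $C\nu_1\ln^2(1/\nu_1)$. Summing over dyadic shells, we find

$$\int_{\varepsilon_1}^\infty\eta^2S\,d\varepsilon\le C\nu_1\ln^2(1/\nu_1)+C\eta^2 . \tag{17}$$

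All energies outside the window thus contribute $O(\delta\ln^2\delta)$ as $\eta\to0$. It follows that (16) has a finite limit as $\delta\to0$, and that the mass of $M_\eta$ tends to $C_*\bar m/\chi$, with

$$C_*=\frac8{3\pi}\int_0^\infty\frac{d\nu}\nu\int_0^\infty dt\;\mathcal T(\nu,t)\in(0,\infty).$$

By (12) and (17), the mass concentrates at $(0,0)$. This proves (10).

*(v) The time average.* Write $A(t)=\int\cos\omega t\,s(d\omega)$, with $s$ positive and symmetric. We have shown that $\int\eta(\eta^2+\omega^2)^{-1}s(d\omega)$ tends to the right side of (8), which we call $K$. For a positive measure, Loomis's theorem [22] states that this implies $s([-\omega,\omega])/2\omega\to K/\pi$. In particular, $s$ has no atom at $0$.

The rescaled measures $s_t(du)=t\,s(du/t)$ then converge vaguely to $K\,du/\pi$. Their integrals of $(1+u^2)^{-1}$ converge to $K$, so no weight is lost at infinity. Therefore

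$$\frac1t\int_0^tC(t')\,dt'=\int\frac{1-\cos u}{u^2}\,s_t(du)\to K .\qquad∎$$

We finally show that the positivity does not depend on the free-fermion structure. Let $\psi_x=\sum_y(h^2)_{xy}c_y$. Let $V_x$ be the translates of any self-adjoint even polynomial in finitely many $\psi_y,\psi_y^\dagger$, whose coefficients may depend on nearby $\tau^z$. A quartic example is

$$V_x=U\,\psi_x^\dagger\psi_{x+1}^\dagger\psi_{x+1}\psi_x .$$

The operator $\mathcal H+V$, with $V=\sum_xV_x$, is again a translation-invariant spin Hamiltonian of finite range. In a finite chain we keep the terms supported inside it. Let $A_V(t)$ be the current autocorrelation function at $\beta=0$, defined with the local energy $e_x+V_x$. Its thermodynamic limit exists by the Lieb-Robinson bound.

**Theorem 3.** *For every such $V$, of any strength,*

$$\liminf_{\eta\downarrow0}\int_0^\infty e^{-\eta t}A_V(t)\,dt\ \ge\ \frac{C_*B^2\,(m_++m_-)}{2\,(m_+-m_-)^2}.$$

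The right side is the value of (8) at $\beta=0$. As in [9], the proof uses an almost conserved operator that overlaps with the current.

*Proof.* Let $\mathrm{tr}$ be the normalized trace and $\|\cdot\|_2$ its Hilbert-Schmidt norm. Put $\mathcal L=[\mathcal H+V,\cdot\,]$, and let $J_V$ be the total current. For every self-adjoint operator $O$, completing the square gives

$$\mathrm{tr}\,J_V\frac{\eta}{\eta^2+\mathcal L^2}J_V\ge2\,\mathrm{tr}(J_VO)-\eta\|O\|_2^2-\eta^{-1}\|\mathcal LO\|_2^2 . \tag{18}$$

In each sector choose $O=c^\dagger oc$, with

$$o_{ab}=\varphi(E_a)\varphi(E_b)\,\frac{\eta\,j_{ab}}{\eta^2+(E_a-E_b)^2}.$$

Here $0\le\varphi\le1$ is continuous, equals $1$ below $\eta^{3/5}$, and vanishes above $2\eta^{3/5}$. We divide by $N$, and take $N\to\infty$ and then $\eta\to0$.

For $V=0$, the right side of (18) tends to the value (8). This follows from (10), since (12) and (17) show that the cutoff removes no mass. The three terms on the right are separately bounded. Since $\mathrm{Tr}\,o=0$, we have $\|O\|_2^2=\frac14\mathbb E\,\mathrm{Tr}\,o^2$. Hence

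$$D^2:=\limsup_{N\to\infty}N^{-1}\,\mathbb E\,\mathrm{Tr}(h^2o^2h^2)\le C\eta^{12/5}\eta^{-1}.$$

It remains to bound the changes caused by $V$, with constants that may now depend on $V$.

First, $J_V-J$ is a sum of local commutators $[e_x,V_y]$ and $[V_x,V_y]$ with bounded coefficients. In each monomial, at most one fermion factor is not a $\psi$ or $\psi^\dagger$. In Wick's expansion of its overlap with $O$, the two legs of $O$ contract with two of the factors, because $\mathrm{Tr}\,o=0$. At least one of these is a $\psi_y$ or $\psi^\dagger_y$, which gives a factor bounded by $C\|oh^2\delta_y\|$. By the Schwarz inequality, $\mathrm{tr}(J_VO)/N$ changes by at most $CD$ in the limit.

Second, $[\psi_y,O]$ is linear in the fermions, with coefficient vector of norm $\|oh^2\delta_y\|$. In terms of Majorana operators $\gamma_i$, each sector therefore gives

$$[V,O]=\sum_{I,i}F(I,i)\,\gamma_I\gamma_i,\qquad \sum_{I,i}|F(I,i)|^2\le C\,\mathrm{Tr}(h^2o^2h^2),$$

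where the sets $I$ have bounded diameter. Each nonconstant Majorana monomial arises from a bounded number of pairs $(I,i)$. The constant term vanishes, because a commutator is traceless. Distinct monomials are orthonormal, so $\limsup_NN^{-1/2}\|[V,O]\|_2\le CD$.

Both $D$ and $\eta^{-1/2}D=O(\eta^{1/5})$ tend to zero. The right side of (18) thus has the same limit as for $V=0$. ∎

In conclusion, the convergence of the Green-Kubo formula to a nonzero value, for which [6] gave numerical evidence, is a theorem for the chain (2) at all temperatures. The current between reservoirs has the Fourier scaling, and the interactions of Theorem 3 cannot reduce the high-temperature conductivity. The result requires neither noise nor a special value of the couplings. It does rely on the form $h=w(-\Delta)w$.

The proof also shows how far these statements reach. At time $t$ the conductivity comes from a fraction $t^{-1/3}$ of the modes, which travel a distance $t^{2/3}$. We therefore do not claim the heat equation, a linear temperature profile, or the equality of $C_*$ with the constant $\pi/3$ of Theorem 1. We have not proved that $C(t)$ converges without averaging, or that the conductivity is finite for $V\ne0$. For the Hamiltonian of [6], the convergence and the decay exponent $3/2$ reported there remain open.
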